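\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal B}
\newcommand{\g}{\mathfrak g}
\newcommand{\gtil}{\widetilde{\mathfrak g}}
\newcommand{\h}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\K}{\mathrm K}
\newcommand{\KK}{\mathbb{KK}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Lie}{Lie}

\title{A Homotopy Proof of the\\ Weyl Character Formula in KK-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Our aim in this note is to give a short proof of the $\K\K$-theoretic Weyl character formula of Block and Higson \cite{BH}. We shall obtain it by shrinking a regular adjoint orbit to the origin.

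Let $G$ be a compact connected Lie group, with complexified Lie algebra $\g$, flag variety $\B$ and Weyl group $W$. The formula concerns a global sections class $\Gamma\in\KK_G(\B,\pt)$, a localization class $\Lambda\in\KK_G(\pt,\B)$, and intertwining operators $I_w\in\KK_G(\B,\B)$. It says that
\[
\Gamma\otimes\Lambda=\sum_{w\in W}I_w
\qquad\text{and}\qquad
\Lambda\otimes\Gamma=|W|\cdot\Id .
\]

The proof in \cite{BH} descends from the fixed-point method of Atiyah and Bott \cite{AB}. It establishes a Poincar\'e duality isomorphism for $\KK_G$, combines this with an induction isomorphism to move the problem into the $\K$-theory of $\B$ equivariant for a maximal torus, and there localizes the class $\wedge^*T^*\B$ at the fixed points by deforming a Killing vector field. Harada, Landweber and Sjamaar \cite{HLS} prove a related formula for compact $G$-spaces, using the Lefschetz formula and the equivariant K\"unneth theorem. Leung \cite{Leung} extends their work to Kasparov's groups.

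The proof given here needs no duality, induction, localization or K\"unneth theorem. Let $\gtil$ be the Grothendieck--Springer space, consisting of the pairs $(\fb,x)$ with $\fb\in\B$ and $x\in\fb$. Its two projections define a class
\[
\Theta=[\g\leftarrow\gtil]\otimes[\gtil\to\B]\in\KK_G(\g,\B),
\]
and we calculate $[\B\xrightarrow{f}\g]\otimes\Theta$ for two maps $f$. When $f=0$, linear algebra gives $\Gamma\otimes\Lambda$. When $f$ parametrizes a regular orbit, we get $\sum I_w$, because near that orbit $\gtil\to\g$ is a trivial covering with sheets indexed by $W$. The covering is holomorphic, so there are no local signs or weights to determine. The two maps are homotopic, and this proves the first identity. The second follows from the first in a few lines.

The geometry is classical, and the idea of specializing from a regular element to zero is borrowed from Springer theory; see Rossmann \cite{Rossmann} and Chriss and Ginzburg \cite[Sec.~3.4]{CG}. Ben-Zvi and Nadler \cite{BZN} have already placed the Block--Higson formula alongside $\gtil$: they give a categorical refinement of the formula whose classical limit is descent along $\gtil\to\g$. Emerson and Yuncken \cite{EY} study intertwining operators by means of other holomorphic correspondences. The first identity is also a relative of the double coset formula for the transfer, due to Brumfiel and Madsen \cite{BM} and Feshbach \cite{Feshbach}. What we have not found in the literature is the deduction of the formula from the class $\Theta$.

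\section{Background on KK-Theory}

In this section we fix notation, which agrees with that of \cite{BH}, and state the standard facts about $\K$-theory that we shall use. Throughout, $\K_G$ is equivariant $\K$-theory with compact supports \cite{Segal}, and all maps and homotopies are $G$-equivariant.

\subsection{KK-Groups and Thom Elements}

Let $X$ and $Y$ be locally compact $G$-spaces. An element $S\in\KK_G(X,Y)$ is a family of $\K_G(Z)$-linear maps
\[
S_Z\colon \K_G(X\times Z)\longrightarrow\K_G(Y\times Z),
\]
natural in the locally compact $G$-space $Z$ with respect to pointed maps of one-point compactifications. The idea goes back to Atiyah \cite{Atiyah}. The product $S\otimes S'$ means $S$ followed by $S'$.

A class $S\in\KK_G(\pt,Y)$ is determined by the element $S(1)\in\K_G(Y)$, since
\begin{equation}\label{eq-point}
S_Z(a)=S(1)\boxtimes a .
\end{equation}
For compact $Z$ this follows from linearity and from naturality for $Z\to\pt$. For general $Z$, use the split injection of $\K_G(Y\times Z)$ into $\K_G(Y\times Z^+)$.

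Pullback along a proper map $Y\to X$ is a class $[X\leftarrow Y]\in\KK_G(X,Y)$. Multiplication by $E\in\K_G(X)$ is a class $[E]\in\KK_G(X,X)$. If $U\subseteq X$ is open and invariant, then pullback along the collapse $X^+\to U^+$ is a class in $\KK_G(U,X)$, called \emph{extension by zero}.

Let $V$ be a complex $G$-vector bundle over a compact space $X$. Its \emph{Thom element} in $\K_G(V)$ is the class of the complex whose fiber at $v\in V_x$ is $(\wedge^*V_x^*,\iota_v)$, where $\iota_v$ is contraction with $v$. The \emph{Thom homomorphism} $\Th\in\KK_G(X,V)$ pulls back to $V$ and multiplies by this complex.

\subsection{Wrong-Way Classes}

Every smooth map $f\colon X\to Y$ between the complex $G$-manifolds considered below has an Atiyah--Hirzebruch wrong-way class \cite{AH}
\[
[X\xrightarrow{f}Y]\in\KK_G(X,Y).
\]
The map need not be holomorphic or proper. One lifts $f$ to an embedding of $X$ in $Y\times V$, with $V$ a complex representation, and composes the Thom homomorphism of the normal bundle, extension by zero from a tubular neighborhood, and the inverse of the Bott isomorphism. We shall use only the following formal properties.

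\begin{itemize}
\item[(W1)] The class depends only on the homotopy class of $f$, and
\[
[X\xrightarrow{f}Y]\otimes[Y\xrightarrow{f'}Y']=[X\xrightarrow{f'\circ f}Y'].
\]
\item[(W2)] The class of a holomorphic open embedding is extension by zero. In particular, the class of an identity map is $\Id$.
\item[(W3)] The class of the zero section of a holomorphic $G$-vector bundle over a closed manifold is the Thom homomorphism.
\item[(W4)] If $Z$ is a closed complex $G$-manifold, then $[X\xrightarrow{f}Y]_Z$ is the wrong-way map of $f\times\Id_Z$.
\end{itemize}

For a full treatment in the equivariant setting, see Emerson and Meyer \cite[Secs.~4--6]{EM}. Each of our manifolds is equivariantly diffeomorphic to a vector bundle over a closed manifold, so the required embeddings exist.

\section{Weyl Character Formula}

\subsection{The Flag Variety and the Grothendieck--Springer Space}

We recall some structure theory; see \cite[Ch.~IV]{BtD} and \cite[Sec.~3.1]{CG}. The Borel subalgebras of $\g$ form a closed complex submanifold $\B$ of a Grassmannian, and its tangent space at $\fb$ is $\g/\fb$. The group $G$ acts transitively on $\B$. Fix $\fb_0\in\B$. Its stabilizer is a maximal torus $T$, whose complexified Lie algebra $\h$ lies in $\fb_0$. The torus $T$ is its own centralizer, and it meets every conjugacy class of $G$.

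The Weyl group $W=N(T)/T$ acts freely on the right of $\B$, by the $G$-maps $(g\fb_0)\cdot w=gw\fb_0$. Write
\[
\lambda=\wedge^*T^*\B=\sum_p(-1)^p\wedge^pT^*\B\in\K_G(\B).
\]
The classes that appear in the character formula are
\[
\Gamma=[\B\to\pt],\qquad
\Lambda=[\pt\leftarrow\B]\otimes[\lambda],\qquad
I_w=[\B\xrightarrow{w}\B].
\]

Now consider the space
\[
\gtil=\{\,(\fb,x)\in\B\times\g : x\in\fb\,\}
\]
and its projections $\pi(\fb,x)=\fb$ and $\mu(\fb,x)=x$. The map $\pi$ makes $\gtil$ a holomorphic $G$-vector bundle over $\B$, and there is an exact sequence of bundles
\begin{equation}\label{eq-sequence}
0\longrightarrow\gtil\longrightarrow\B\times\g\longrightarrow T\B\longrightarrow0 .
\end{equation}
In particular the manifolds $\gtil$ and $\g$ have the same dimension. The map $\mu$ is holomorphic, and it is proper because $\B$ is compact.

\begin{definition}
Set $\Theta=[\g\xleftarrow{\mu}\gtil]\otimes[\gtil\xrightarrow{\pi}\B]\in\KK_G(\g,\B)$.
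\end{definition}

\subsection{The Zero Orbit}

\begin{lemma}\label{lem-zero}
$[\pt\xrightarrow{0}\g]\otimes\Theta=\Lambda$.
\end{lemma}

\begin{proof}
By \eqref{eq-point}, it is enough to show that the left-hand side sends $1$ to $\lambda$. By (W3), its first factor sends $1$ to the Thom element of the vector space $\g$. The pullback of this element along $\mu$ is the complex with fiber $(\wedge^*\g^*,\iota_x)$ at $(\fb,x)$.

Split \eqref{eq-sequence} using a $G$-invariant Hermitian inner product on $\g$. Since $x$ lies in the summand $\fb$, we obtain an equivariant isomorphism of complexes over $\gtil$,
\[
(\wedge^*\g^*,\iota_x)\;\cong\;(\wedge^*\fb^*,\iota_x)\otimes(\wedge^*T^*_{\fb}\B,\,0).
\]
The right-hand side represents $\Th(\lambda)\in\K_G(\gtil)$. The zero section followed by $\pi$ is the identity of $\B$, so by (W1)--(W3) the class $[\gtil\xrightarrow{\pi}\B]$ sends $\Th(\lambda)$ to $\lambda$.
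\end{proof}

\subsection{A Regular Orbit}

Choose $\xi\in\Lie(T)$ generating a dense one-parameter subgroup of $T$. Its centralizer in $G$ is $T$, and its centralizer in $\g$ is $\h$. Thus
\[
j\colon\B\longrightarrow\g,\qquad j(g\fb_0)=\operatorname{Ad}_g\xi,
\]
embeds $\B$ as the $G$-orbit of $\xi$. The next fact is well known (compare \cite[Sec.~3.1]{CG}), but we include its proof.

\begin{lemma}\label{lem-cover}
The orbit $j(\B)$ has an invariant tubular neighborhood $U\subseteq\g$ for which $\mu^{-1}(U)$ is a disjoint union of invariant open sets $U_w$, $w\in W$, each mapped biholomorphically onto $U$ by $\mu$. The inverse maps $s_w\colon U\to U_w$ satisfy $\pi\circ s_w\circ j=w$.
\end{lemma}

\begin{proof}
If $\xi\in g\fb_0$, then $\exp(\mathbb R\xi)$ fixes the point $g\fb_0$. Hence so does $T$, and $g\in N(T)$. Conversely, each $\fb_0\cdot w$ contains $\h$, and so contains $\xi$. By equivariance, the points of $\gtil$ over $j(\fb)$ are therefore exactly
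\begin{equation}\label{eq-fiber}
(\fb\cdot w,\;j(\fb)),\qquad w\in W .
\end{equation}

At the point $(\fb_0\cdot w,\xi)$, the image of $d\mu$ is a complex subspace of $\g$. It contains $\h$, as we see by moving along the fiber of $\pi$, and it contains $[\Lie(G),\xi]$, as we see by moving along the $G$-orbit. So it contains $\h+[\g,\xi]$. This is all of $\g$, because $\operatorname{ad}\xi$ is skew-adjoint with kernel $\h$. Thus $j(\B)$ consists of regular values.

Since $\mu$ is proper, its regular values form an open set. Choose $U$ inside this set. Over $U$ the map $\mu$ is a proper local biholomorphism, and hence a covering. The covering is trivial over $j(\B)$ by \eqref{eq-fiber}, and so it is trivial over $U$, which deformation retracts onto $j(\B)$. Let $U_w$ be the sheet containing the points $(\fb\cdot w,j(\fb))$. It is invariant because $G$ is connected.
\end{proof}

\begin{lemma}\label{lem-regular}
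$[\B\xrightarrow{j}\g]\otimes\Theta=\sum_{w\in W}I_w$.
\end{lemma}

\begin{proof}
Extending by zero from $U$ and then pulling back to $\gtil$ is the same as pulling back to $\mu^{-1}(U)$ and then extending by zero, since both operations are induced by the same map $\gtil^+\to U^+$. As $\mu^{-1}(U)$ is the disjoint union of the $U_w$, property (W2) turns this into the formula
\begin{equation}\label{eq-sheets}
[U\to\g]\otimes[\g\xleftarrow{\mu}\gtil]=\sum_{w\in W}[U\xrightarrow{s_w}\gtil].
\end{equation}
Multiply on the left by $[\B\xrightarrow{j}U]$ and on the right by $[\gtil\xrightarrow{\pi}\B]$. The lemma now follows from (W1) and the relation $\pi\circ s_w\circ j=w$.
\end{proof}

\subsection{The Character Formula in KK-Theory}

\begin{theorem}[Block and Higson {\cite[Sec.~3.3]{BH}}]\label{thm-main}
For every compact connected Lie group $G$,
\begin{equation}\label{eq-first}
\Gamma\otimes\Lambda=\sum_{w\in W}I_w\in\KK_G(\B,\B)
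\end{equation}
and
\begin{equation}\label{eq-second}
\Lambda\otimes\Gamma=|W|\cdot\Id\in\KK_G(\pt,\pt).
\end{equation}
\end{theorem}

\begin{proof}
The maps $tj\colon\B\to\g$, for $0\le t\le1$, form an equivariant homotopy from the zero map to $j$. So by Lemma~\ref{lem-zero}, (W1) and Lemma~\ref{lem-regular},
\[
\Gamma\otimes\Lambda
=[\B\xrightarrow{0}\g]\otimes\Theta
=[\B\xrightarrow{j}\g]\otimes\Theta
=\sum_{w\in W}I_w .
\]

For \eqref{eq-second}, put $D=\Lambda\otimes\Gamma-|W|\cdot\Id$. By (W1) we have $I_w\otimes\Gamma=\Gamma$, so \eqref{eq-first} gives $\Gamma\otimes D=0$. Take the auxiliary space $Z$ to be $\B$. By (W4),
\[
\Gamma_\B\colon\K_G(\B\times\B)\longrightarrow\K_G(\B)
\]
is the wrong-way map of a projection. The diagonal is a section of that projection, so $\Gamma_\B$ is surjective, and therefore $D_\B=0$. By \eqref{eq-point}, this gives $D(1)\boxtimes1_\B=0$. Taking the fiber at $\fb_0$, we find that the character of the virtual representation $D(1)$ vanishes on $T$. Since $T$ meets every conjugacy class, $D(1)=0$, and so $D=0$ by \eqref{eq-point}.
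\end{proof}

\begin{remark}
The argument also proves the theorem in Kasparov's analytic theory, without any comparison of the two kinds of $\K\K$-group for $\B$. Properties (W1)--(W3) hold there \cite[Sec.~6]{EM}. Lemma~\ref{lem-zero} and \eqref{eq-second} are identities in groups of the form $\K\K_G(\pt,Y)=\K_G(Y)$. Finally, \eqref{eq-sheets} expresses a $*$-homomorphism $C_0(U)\to C_0(\gtil)$ as a sum of orthogonal $*$-homomorphisms.
\end{remark}

\begin{remark}
Assuming the Baum--Connes conjecture, Block and Higson transport the two identities from a compact form to a noncompact reductive group \cite[Sec.~4.4]{BH}. That step uses only the statement of Theorem~\ref{thm-main}, and we have nothing to add to it.
\end{remark}

\subsection{Comparison with the Classical Formula}

In \cite{BH}, fixed-point localization is used a second time, to calculate the action of $I_w$ on characters. We close by showing that this calculation can be made from Theorem~\ref{thm-main} instead.

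Identify $\K_G(\B)$ with the representation ring $R(T)$ by taking fibers at $\fb_0$, and write $e(\psi)$ for the character with weight $\psi$. Take the positive roots to be the weights of $\g/\fb_0$, and let $\rho$ be half their sum. Then $\lambda=\prod_{\alpha>0}(1-e(-\alpha))$. Pullback along $w\colon\B\to\B$ is the usual action of $w$ on $R(T)$, so the projection formula for wrong-way maps, $f_*(f^*b\cdot a)=b\cdot f_*(a)$, gives
\[
I_w(a)=w^{-1}(a)\cdot I_w(1).
\]

Evaluating $\Lambda\otimes\Gamma\otimes\Lambda$ on $1$ in the two ways provided by the theorem, we obtain $|W|\lambda=\sum_{v\in W}I_v(\lambda)$. The sum is fixed by each $I_w$, and $R(T)$ is an integral domain of characteristic zero. Hence $I_w(\lambda)=\lambda$, and
\[
I_w(1)=\frac{\lambda}{w^{-1}(\lambda)}=(-1)^w\,e(w^{-1}\rho-\rho),
\]
where $(-1)^w$ is the determinant of $w$ on $\h$. The last equality holds because $\prod_{\alpha>0}(e(\alpha/2)-e(-\alpha/2))$ is alternating under $W$. Applying \eqref{eq-first} to $e(\psi)$ now gives Weyl's expression for the character of the virtual representation $\Gamma(e(\psi))$:
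\[
\Gamma(e(\psi))\big|_T=
\frac{\sum_{w\in W}(-1)^w\,e(w(\psi+\rho)-\rho)}{\prod_{\alpha>0}(1-e(-\alpha))}.
\]

\end{document}
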